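\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsfonts,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bin}{\operatorname{bin}}

\begin{document}

\title{Finding equal subset sums modulo $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ integers and a modulus $m<2^n$, some two subsets have the same sum modulo $m$. How quickly can such a pair be found? Allcock, Hamoudi, Joux, Klingelh\"ofer and Santha found one in time $O^*(2^{n/2})$, and Jin and Wu asked whether this can be improved. We answer their question with a randomized algorithm running in time $O^*(2^{(1/2-c)n})$ for a constant $c>0$. In polynomial space we obtain time $O^*(2^{3n/4})$, and for the integer version of the problem we lower the polynomial-space bound from $O^*(2^{2n/3})$ to $O^*(2^{3n/5})$. We also show that time $O^*(2^{n/4})$ suffices when $m/2^n$ is bounded away from $1$.
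\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For integers $w_1,\ldots,w_n$, called \emph{weights}, and a set $X\subseteq[n]$, write $w(X)=\sum_{i\in X}w_i$. Two different sets with the same sum form a \emph{collision}. When there are fewer possible sums than subsets, a collision exists by the pigeonhole principle, but this argument gives no efficient way to find one. The search problem was introduced by Papadimitriou~\cite{Pap}. In its \emph{integer version}, the weights are positive and $w([n])<2^n-1$. Throughout, $O^*$ hides factors polynomial in $n$.

Our main subject is the \emph{modular version}. Here we are given a modulus $m<2^n$ and weights in $\{0,\ldots,m-1\}$, and we look for $X\neq Y$ with $w(X)\equiv w(Y)\pmod m$. The integer version is the special case $m=w([n])+1$. The best bound known for the modular version matches the meet-in-the-middle bound of Horowitz and Sahni~\cite{HS} for Subset Sum.

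\begin{theorem}[Allcock, Hamoudi, Joux, Klingelh\"ofer and Santha~\cite{AHJKS}]\label{thm:AHJKS}
The modular version can be solved in time $O^*(2^{n/2})$.
\end{theorem}

For the integer version, Jin and Wu~\cite{JW} obtained time $O^*(2^{0.4n})$, and time $O^*(2^{3n/4})$ in polynomial space. Their method was later refined.

\begin{theorem}[Jin, Williams and Zhang~\cite{JWZ}]\label{thm:JWZ}
The integer version can be solved by a randomized algorithm in time $O^*(2^{n/3})$, and also in time $O^*(2^{2n/3})$ and polynomial space.
\end{theorem}

These algorithms rest on the fact that an integer instance with few collisions has weights close to $1,2,4,\ldots$. No such description is known modulo $m$, and Jin and Wu~\cite{JW} asked whether Theorem~\ref{thm:AHJKS} can be improved. A recent preprint~\cite{OAI} solves Subset Sum in time $O(2^{0.49n})$; our proofs do not use it.

Our contributions are these.
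\begin{itemize}
\item Theorem~\ref{thm:time} answers the question of Jin and Wu. It relies on Theorem~\ref{thm:locate}, which finds a repeated sum by Fourier analysis when there are few collisions.
\item Theorem~\ref{thm:space} gives polynomial-space algorithms for both versions and improves the second bound in Theorem~\ref{thm:JWZ}.
\item Theorem~\ref{thm:slack} lowers the exponent $1/3$ to $1/4$ when $m/2^n$ is bounded away from $1$.
\end{itemize}

For $t\in\Z_m$, let $f(t)$ be the number of sets $X$ with $w(X)\equiv t\pmod m$. A residue $t$ is \emph{repeated} if $f(t)\geq2$. The \emph{excess} of the instance is
$$d=2^n-|\{t: f(t)>0\}|=\sum_{t}\max\{f(t)-1,0\}.$$
If $m<2^n$, then $d\geq 1$ and exactly $d-(2^n-m)$ residues are not attained, so $\sum_t|f(t)-1|\leq 2d$. All algorithms below are randomized, succeed with probability at least $2/3$ unless stated otherwise, and make no assumption on the distribution of the input.

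\begin{theorem}\label{thm:locate}
There is a constant $c_0>0$ with the following property. Suppose that we are given $n$ weights, a modulus $2\leq m\leq 2^{n+1}$, and a number $D\geq1$ with $\sum_t|f(t)-1|\leq D\leq 16d$. Then, with probability $\Omega(n^{-3})$, we can find
\begin{enumerate}
\item[(i)] a repeated residue in time $O^*(D)$ and polynomial space;
\item[(ii)] a repeated residue or a collision in time $O^*(2^{-c_0n}D+2^{0.4n})$, provided that $D\leq 2^{0.55n}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:time}
There is a constant $c>0$ such that the modular version can be solved in time $O^*(2^{(1/2-c)n})$.
\end{theorem}

The constant $c$ given by our proof is very small, and we have not tried to optimize it.

\begin{theorem}\label{thm:space}
In polynomial space, the modular version can be solved in time $O^*(2^{3n/4})$ and the integer version in time $O^*(2^{3n/5})$.
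\end{theorem}

We know of no earlier polynomial-space algorithm for the modular version that is exponentially faster than $2^n$.

\begin{theorem}\label{thm:slack}
If $m\leq(1-\epsilon)2^n$, then the modular version can be solved in time $O^*(\epsilon^{-2}2^{n/4})$.
\end{theorem}

For fixed $\epsilon$, the previous worst-case bound was $O^*(2^{n/3})$, from the sampling method of~\cite{JW}. Theorem~\ref{thm:slack} does not give the exponent $1/4$ when $m$ is very close to $2^n$.

Section~\ref{sec:prelim} collects the known algorithms that we use, together with a few simple lemmas. Theorems~\ref{thm:locate}--\ref{thm:slack} are proved in Sections~\ref{sec:locate}--\ref{sec:slack}, respectively.

\section{Preliminaries and known results}
\label{sec:prelim}

We assume that $n$ is large. We write $e(u)=\exp(2\pi\sqrt{-1}\,u)$, and $\|u\|$ is the distance from $u$ to the nearest integer. Real and complex numbers are computed to $\mathrm{poly}(n)$ bits.

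A proposed collision is easy to verify. It is therefore enough to succeed with probability $1/\mathrm{poly}(n)$ and to repeat. For the same reason we may \emph{guess} any parameter that has polynomially many possible values: we try them all, and abandon each run that exceeds the claimed time.

\begin{theorem}[Austrin, Kaski, Koivisto and Nederlof~\cite{AKKN}]\label{thm:AKKN}
Subset Sum on $n$ integers can be solved in time $O^*(2^{0.3399n}B^4)$ if no integer is the sum of more than $B$ different subsets.
\end{theorem}

The hypothesis survives the deletion of weights. Thus a subset with a given sum can be found, not only detected, within the same time.

The next result is due to Beame, Clifford and Machmouchi~\cite{BCM}, who assumed a random oracle. That assumption was removed in~\cite{CJWW,LZ}. We state it in the form used in~\cite{JW}.

\begin{theorem}\label{thm:ED}
Suppose that we have random access to a list $a_1,\ldots,a_N$ of integers with $O(\log N)$ bits each, and that $F=|\{(i,j):a_i=a_j\}|$ exceeds $N$. Then indices $i\neq j$ with $a_i=a_j$ can be found in space $(\log N)^{O(1)}$ and time $\frac{N\sqrt F}{F-N}(\log N)^{O(1)}$.
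\end{theorem}

If the list has at most $N-D$ distinct entries, where $D\geq1$, then $F\geq N+2D$. The running time is then
\begin{equation}\label{eq:ED}
\frac{N^{3/2}}{D}(\log N)^{O(1)}.
\end{equation}
The following consequence uses the reduction of Bansal, Garg, Nederlof and Vyas~\cite{BGNV}. It holds both over $\Z$ and over $\Z_m$.

\begin{lemma}\label{lem:invert}
Suppose that we are given $k\geq n/2$ weights with $O(n)$ bits each, and a target $s$ that is the sum of some subset. In time $O^*(2^{3k/4})$ and polynomial space we can find either a subset with sum $s$ or a collision. If two subsets have sum $s$, we can find a collision.
\end{lemma}

\begin{proof}
Split the weights into two halves. Consider the list consisting of $w(X)$ for all subsets $X$ of the first half and $s-w(Y)$ for all subsets $Y$ of the second half. It has two equal entries, and any two equal entries give a collision or a subset with sum $s$. Apply~\eqref{eq:ED} with $D=1$.

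For the last assertion, guess an index on which the two subsets differ. Apply the same argument twice, once with this index forced in and once with it forced out.
\end{proof}

We use the birthday bound in the following form.

\begin{lemma}\label{lem:birthday}
Let $A_1,B_1,\ldots,A_Z,B_Z$ be disjoint subsets of an $S$-element set, each of size at least $\mu/2$. With probability $\Omega(1)$, a sequence of $O(S/(\mu\sqrt Z))$ independent uniform samples meets both $A_i$ and $B_i$ for some $i$.
\end{lemma}

\begin{proof}
Let the number of samples be Poisson with mean $S/(\mu\sqrt Z)\geq1$. The $2Z$ sets are then met independently, each with probability $\Omega(1/\sqrt Z)$. By Markov's inequality, capping the number of samples at a large multiple of its mean loses only a small constant probability.
\end{proof}

The next lemma is the sampling algorithm of Jin and Wu~\cite{JW}. We give the proof because we need it modulo $m$.

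\begin{lemma}\label{lem:many}
If $m<2^n$ and $d\geq D\geq 2^{n/2}$, then a collision can be found in time $O^*(T)$, where $T=(4^n/D)^{1/3}$.
\end{lemma}

\begin{proof}
There is a power of two $\mu$ such that the number $N$ of residues with $\mu\leq f(t)-1<2\mu$ is at least $D/(2n\mu)$. Give the pair $(X,z)\in2^{[n]}\times\{0,\ldots,n\}$ the value $w(X)+zm$. Two different pairs with the same value yield a collision. For $0\leq t<m$, exactly $f(t)$ pairs have value $t+nm$. Call this value \emph{special} if $t$ is one of the $N$ residues above.

Guess a power of two $P$ with $P\leq\min\{T,N\}<2P$. Choose a random prime $p\in[P,2P]$ and a random residue class modulo $p$. Let $Z$ be the number of special values in this class, and let $S$ be the number of pairs whose value lies in it. A nonzero integer below $2^n$ is divisible by $p$ with probability $O(n^2/P)$. Hence $\E Z\geq N/(2P)$ and $\E Z^2=O(n^2N^2/P^2)$. By the Paley--Zygmund and Markov inequalities, with probability $\Omega(n^{-2})$ we have both $Z\geq N/(4P)$ and $S=O^*(2^n/P)$.

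Dynamic programming modulo $p$ takes time $O^*(P)$ and then lets us draw uniform pairs from the class in polynomial time each. By Lemma~\ref{lem:birthday}, it suffices to draw
$$O\Big(\frac{S}{\mu\sqrt Z}\Big)=O^*\Big(\frac{2^n}{\mu\sqrt{NP}}\Big)$$
pairs and sort them by value. If $P>T/2$, this number is $O^*(2^n/\sqrt{DT})=O^*(T)$. If $P>N/2$, it is $O^*(2^n/D)$, which is $O^*(T)$ because $D\geq2^{n/2}$.
\end{proof}

\begin{lemma}\label{lem:plotkin}
If $0<\delta<1/4$ and $d<2^{(1/2+\delta)n}$, then $f(t)=O^*(2^{2\delta n})$ for every $t$.
\end{lemma}

\begin{proof}
Let $X,Y$ be a collision with $|X\triangle Y|=s$. There are $2^{n-s}$ sets that agree with $X$ on $X\triangle Y$, and each has the same residue as a set that agrees with $Y$ there. Thus $d\geq2^{n-s}$, and $s\geq\Delta:=\lfloor(1/2-\delta)n\rfloor$. So the sets with a given residue form a binary code of minimum distance at least $\Delta$. By Plotkin's bound~\cite{Plo}, such a code has at most $4\Delta\cdot2^{n-2\Delta}$ words.
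\end{proof}

\section{Proof of Theorem~\ref{thm:locate}}
\label{sec:locate}

Let $g=f-1$. This function is sparse, and its Fourier transform can be evaluated in polynomial time:
$$\hat g(a)=\sum_{t\in\Z_m}g(t)\,e(at/m)=
\begin{cases}\prod_{j=1}^n\big(1+e(aw_j/m)\big)&\text{if }a\not\equiv0,\\ 2^n-m&\text{if }a\equiv0.\end{cases}$$
We isolate one positive value of $g$ and read off its position from phases, as in sparse Fourier algorithms~\cite{GGIMS,HIKP}. Evaluating Fourier sums term by term to save space goes back to Lokshtanov and Nederlof~\cite{LN}.

\medskip\noindent
\textbf{Step 1.} Choose independently and uniformly a number $\mu\in\{1,2,4,\ldots,2^{n-1}\}$, a unit $\alpha$ of $\Z_m$, a point $\beta\in\R/\Z$, and a residue $b_0\in\Z_m$. Put $K=\lceil800(n+2)D/\mu\rceil$.

\noindent
\textbf{Step 2.} For $b=b_0$ and for $b=b_0+2^i$, $0\leq i\leq n+1$, compute
\begin{equation}\label{eq:Y}
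Y(b)=\frac1K\sum_{|h|<K}\Big(1-\frac{|h|}K\Big)e(-h\beta)\,\hat g(\alpha h+b)
\end{equation}
with additive error at most $1/100$.

\noindent
\textbf{Step 3.} Treat the argument of $Y(b_0+2^i)/Y(b_0)$, divided by $2\pi$, as an estimate of $2^it/m$ modulo $1$, and solve for $t$.

\medskip
Let $\Phi(u)=\big(\frac{\sin\pi Ku}{K\sin\pi u}\big)^2$ be the normalized Fej\'er kernel. Expanding $\hat g$ in~\eqref{eq:Y} gives
\begin{equation}\label{eq:Y2}
Y(b)=\sum_{t\in\Z_m}g(t)\,\Phi(\alpha t/m-\beta)\,e(bt/m).
\end{equation}
We have $\Phi(u)\geq4/5$ for $\|u\|\leq1/(4K)$, and $0\leq\Phi(u)\leq\min\{1,(2K\|u\|)^{-2}\}$ for all $u$.

For some choice of $\mu$, at least $d/(2n\mu)$ residues $t_0$ satisfy $\mu\leq g(t_0)<2\mu$. Step~1 makes this choice with probability $1/n$, and we assume that it does. Note that $\mu\leq d\leq D$, so $K=O(nD/\mu)$.

Fix such a residue $t_0$. For $t\neq t_0$ put $\xi_t=\|\alpha(t-t_0)/m\|$, and let
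$$\nu=\sum_{t\neq t_0}|g(t)|\min\{1,(K\xi_t)^{-2}\}.$$
If $t-t_0$ has order $N$ in $\Z_m$, then $\alpha(t-t_0)/m$ is uniform on the reduced fractions with denominator $N$. With $\varphi$ denoting Euler's function,
$$\E\min\{1,(K\xi_t)^{-2}\}\leq\frac2{\varphi(N)}\sum_{r\geq1}\min\Big\{1,\frac{N^2}{K^2r^2}\Big\}\leq\frac{4N}{K\varphi(N)}\leq\frac{4(n+2)}K,$$
since $N/\varphi(N)\leq1+\log_2N$. Thus $\E\nu\leq\mu/200$, and $\nu\leq\mu/100$ with probability at least $1/2$. Whatever $\alpha$ is, we have $\|\alpha t_0/m-\beta\|\leq1/(4K)$ with probability $1/(2K)$. So both events occur with probability at least $1/(4K)$.

Suppose that they do. Then $\Phi(\alpha t/m-\beta)\leq\min\{1,(K\xi_t)^{-2}\}$ for all $t\neq t_0$. By~\eqref{eq:Y2}, each computed value of $Y(b)$ lies within $\mu/50$ of $A\,e(bt_0/m)$, where $A\geq4\mu/5$ does not depend on $b$. Step~3 therefore knows every $2^it_0/m$ modulo $1$ to within $1/100$.

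Start with $i=n+1$ and decrease $i$. Halving an estimate of $2^{i+1}t_0/m$ halves its error and leaves two candidates for $2^it_0/m$, at distance $1/2$ from each other. The estimate for $i$ selects the right one. In the end we know $t_0/m$ to within $2^{-n-1}/100<1/(2m)$, which determines $t_0$.

The events for different $t_0$ are disjoint, since they force different outputs. Hence the algorithm finds a repeated residue with probability at least
$$\frac1n\cdot\frac d{2n\mu}\cdot\frac1{4K}=\Omega(n^{-3}).$$
Adding the $O(nD)$ terms of~\eqref{eq:Y} one at a time proves~(i).

\medskip
To prove~(ii), we speed up Step~2. The idea is that $\hat g$ is small at all but an exponentially small fraction of the frequencies. We list the exceptions and sample the rest.

The function $\log_2|1+e(u)|$ is even and has mean zero. Truncating it from below and approximating uniformly, we obtain a fixed trigonometric polynomial
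$$P(u)=p_0+\sum_{r=1}^Lp_r\cos2\pi ru\qquad\text{with }p_0\leq\tfrac1{10}\text{ and }\log_2|1+e(u)|\leq P(u)\text{ for all }u.$$
Choose an integer $G\geq2$ such that $|P(u)-P(u')|\leq1/40$ whenever $\|u-u'\|\leq1/G$. Then choose an integer $\ell$ with $G^{2/\ell}\leq2^{0.1}$. Partition $[n]$ into $\ell$ blocks with sizes between $n/(2\ell)$ and $2n/\ell$. We search each block for a collision by brute force, and from now on we assume that there is none.

For a block $J$, let $P_J(a)=\sum_{j\in J}P(aw_j/m)$. Call $a\in\Z_m$ \emph{large} if $P_J(a)>|J|/5$ for some block $J$. The frequency $0$ is large, since $P(0)\geq1$. If $a$ is not large, then $|\hat g(a)|\leq2^{n/5}$.

We claim that there is a constant $c_0>0$ such that, for every block $J$ and uniform $a\in\Z_m$,
\begin{equation}\label{eq:rare}
\Pr\big(P_J(a)>\tfrac3{20}|J|\big)=O(2^{-c_0n}).
\end{equation}
The proof is Rudin's Riesz product argument~\cite{Rud}, applied to each harmonic of $P$. Fix $1\leq r\leq L$ and put $y_j=\cos(2\pi raw_j/m)$. The subsets of $J$ have distinct residues, and multiplication by $r$ is at most $r$-to-one on $\Z_m$. So at most $r2^{|J|}$ ordered pairs $X,Y\subseteq J$ satisfy $rw(X)\equiv rw(Y)$.

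Let $V$ be the set of vectors $v\in\{-1,0,1\}^J$ with $r\sum_jv_jw_j\equiv0$, and let $|v|$ be the number of nonzero entries of $v$. Each $v\in V$ accounts for $2^{|J|-|v|}$ of the pairs above. Hence, for $|\lambda|\leq1$,
$$\E\prod_{j\in J}(1+\lambda y_j)=\sum_{v\in V}(\lambda/2)^{|v|}\leq\sum_{v\in V}2^{-|v|}\leq r.$$
Since $\exp(sy)\leq(1+y\tanh s)\cosh s$ for $|y|\leq1$, we get $\E\exp(s\sum_jy_j)\leq r\exp(s^2|J|/2)$ for all real $s$. Therefore
$$\Pr\Big(\Big|\sum_{j\in J}y_j\Big|\geq\eta|J|\Big)\leq2r\exp(-\eta^2|J|/2)$$
for every $\eta>0$. The event in~\eqref{eq:rare} forces $|\sum_jy_j|\geq\eta|J|$ for some $r$, where $\eta=1/(20\sum_{r\geq1}|p_r|)$. This proves~\eqref{eq:rare} with $c_0=\eta^2/(4\ell)$.

Next we list all $h$ with $|h|<K$ for which $\alpha h+b$ is large. Note that $K\leq2^{0.6n}$. Put $H=\lceil\sqrt K\rceil$ and write $h=h_1+Hh_2$ with $0\leq h_1<H$ and $|h_2|\leq H$. For each block $J$, do the following.

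Divide the torus $(\R/\Z)^J$ into $G^{|J|}\leq2^{0.1n}$ cubes of side $1/G$. Store each $h_1$ in the cube that contains the point $(\alpha h_1w_j/m)_{j\in J}$. For every $h_2$ and every cube, with center $q$, test whether
$$\sum_{j\in J}P\big(q_j+(\alpha Hh_2+b)w_j/m\big)>\tfrac7{40}|J|.$$
If so, list $h_1+Hh_2$ for all $h_1$ stored in this cube.

By the choice of $G$, every $h$ with $P_J(\alpha h+b)>|J|/5$ is listed, and every listed $h$ has $P_J(\alpha h+b)>\frac3{20}|J|$. For each fixed $h$, the frequency $\alpha h+b$ is uniform, because $b_0$ is. By~\eqref{eq:rare}, the expected time for all blocks together is $O^*(2^{0.4n}+2^{-c_0n}K)$.

We now add the terms of~\eqref{eq:Y} with large frequencies directly. What remains is the average of $2K-1$ numbers, each of absolute value at most $2\cdot2^{n/5}$, where the terms already counted are replaced by zero. By Hoeffding's inequality, $O(n2^{0.4n})$ random terms estimate this average to within $1/200$, except with probability $2^{-n}$.

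Finally, we abandon the run when its time exceeds $Cn^3$ times the bound on its expectation, for a large constant $C$. By Markov's inequality the success probability remains $\Omega(n^{-3})$. This proves~(ii). \hfill$\Box$

\section{Proof of Theorem~\ref{thm:time}}
\label{sec:time}

Let $\delta=\min\{c_0/2,1/200\}$, where $c_0$ is the constant of Theorem~\ref{thm:locate}. We guess which of two cases holds.

\begin{itemize}
\item \textit{Case 1 -- $d\geq2^{(1/2+\delta)n}$:} Lemma~\ref{lem:many} finds a collision in time $O^*(2^{(1/2-\delta/3)n})$.

\smallskip
\item \textit{Case 2 -- $d<2^{(1/2+\delta)n}$:} Guess a power of two $D$ with $2d\leq D<4d$. By Theorem~\ref{thm:locate}(ii), in time $O^*(2^{(1/2-\delta)n})$ we find a collision or a repeated residue $t$. In the latter case, guess an index $i$ on which two sets with residue $t$ differ. Guess also their integer sums, which are of the form $t+zm$ with $0\leq z<n$.

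We now solve two Subset Sum instances, one with $i$ forced in and one with $i$ forced out. By Lemma~\ref{lem:plotkin}, Theorem~\ref{thm:AKKN} applies with $B=O^*(2^{2\delta n})$. It finds two different sets with residue $t$ in time $O^*(2^{(0.3399+8\delta)n})=O^*(2^{0.38n})$.
\end{itemize}

Thus the theorem holds with $c=\delta/3$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:space}}
\label{sec:space}

We begin with the modular version. If $d\geq2^{3n/4}$, apply~\eqref{eq:ED} to the list of all $2^n$ residues $w(X)$. Otherwise, guess a power of two $D$ with $2d\leq D<4d$, find a repeated residue by Theorem~\ref{thm:locate}(i), and turn it into a collision by Lemma~\ref{lem:invert}. Either way the time is $O^*(2^{3n/4})$.

\medskip
Now consider the integer version, with $w_1\leq\cdots\leq w_n$. We use the structure found by Jin and Wu~\cite{JW} and, as in~\cite{JWZ}, pass to the smaller weights. The new point is that these weights, taken modulo the next one, form an instance to which Theorem~\ref{thm:locate} applies.

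Let $f_i(s)$ be the number of subsets of $[i]$ with integer sum $s$. Let $S_i$ be the set of these sums, and put $d_i=2^i-|S_i|$, so that $d_n=d$. Exactly $d$ integers in $[0,2^n)$ are not in $S_n$. Consequently
\begin{equation}\label{eq:total}
\sum_{0\leq s<2^n}|f_n(s)-1|=2d.
\end{equation}

The interval $[0,w_i)$ contains at most $2^{i-1}$ subset sums and at most $d$ other integers, so $w_i\leq2^{i-1}+d$. Also $w([i])+1\geq|S_i|\geq2^{i-n}|S_n|\geq2^i-d$. Subtracting the upper bounds for $w_1,\ldots,w_{i-1}$ gives $w_i\geq2^{i-1}-id$. Write $\bin(X)=\sum_{i\in X}2^{i-1}$ and $E=n^2d$. We have shown that
\begin{equation}\label{eq:binary}
|w(X)-\bin(X)|\leq E\qquad\text{for all }X\subseteq[n].
\end{equation}

Let $k$ be the least integer with $2^k\geq\max\{2^{0.8n},100E\}$. If $k\geq n$, then $d\geq2^n/(200n^2)$, and~\eqref{eq:ED} applied to all subset sums gives time $O^*(2^{n/2})$. So assume that $k<n$.

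For $k\leq j<n$, the \emph{$j$th instance} consists of the weights $w_1,\ldots,w_j$ and the modulus $w_{j+1}$. The \emph{$n$th instance} consists of all the weights and the modulus $w([n])+1$. The excess of the $j$th instance is at least $d_j$, and its modulus is at most $2^{j+1}$.

\begin{lemma}\label{lem:level}
Let $k\leq j\leq n$, and let $f$ be the counting function of the $j$th instance. Then $\sum_t|f(t)-1|\leq4d\,2^{j-n}$. Moreover, from a repeated residue of this instance we can compute an integer $s$ with $f_n(s)\geq2$.
\end{lemma}

\begin{proof}
This is clear for $j=n$. Let $j<n$ and $m=w_{j+1}$. By~\eqref{eq:binary}, both $m$ and $w([j])+1$ lie within $2^j/100$ of $2^j$. Represent each residue by the integer $s\in[m/2,3m/2)$ in its class. The only members of this class that can lie in $[0,w([j])]$ are $s$ and $s-m$. Hence
$$f(s)=f_j(s)+f_j(s-m)=f_{j+1}(s),$$
which proves the second assertion.

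Let $U\subseteq\{j+2,\ldots,n\}$. By~\eqref{eq:binary}, the number $s+w(U)-\bin(U)$ lies between $0.48\cdot2^j$ and $1.53\cdot2^j$. So the integers $s+w(U)$ are distinct for different pairs $(s,U)$, and they lie in $[0,2^n)$. If $w(X)=s+w(U)$, then~\eqref{eq:binary} gives $0\leq\bin(X)-\bin(U)<2^{j+1}$, that is, $X\setminus[j+1]=U$. Therefore $f_n(s+w(U))=f_{j+1}(s)=f(s)$. Summing over $s$ and the $2^{n-j-1}$ sets $U$, and using~\eqref{eq:total}, we obtain the first assertion.
\end{proof}

Let $j$ be the largest index in $[k,n]$ with $d\,2^{j-n}\leq2^{0.6n}$, and let $j=k$ if there is no such index. Put $\Delta=d\,2^{j-n}$. The algorithm guesses $k$, $j$, and $\Delta$ up to a factor of $2$. We claim that
\begin{equation}\label{eq:cost}
\text{if }\Delta\geq2^{0.6n-1},\text{ then }2^{3k/2}/\Delta=O^*(2^{0.6n}).
\end{equation}
This is immediate when $2^k\leq2^{0.8n+1}$. Otherwise $2^k=O^*(d)$, and $\Delta\geq d\,2^{k-n}$ gives $2^{3k/2}/\Delta=O^*(2^{n-k/2})=O^*(2^{0.6n})$.

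\begin{itemize}
\item \textit{Case 1 -- $d_j\geq\Delta/2$ and $\Delta\leq2^{0.6n}$:} Choose a power of two $D\in[4\Delta,8\Delta)$. By Lemma~\ref{lem:level}, Theorem~\ref{thm:locate}(i) applies to the $j$th instance. In time $O^*(2^{0.6n})$ it gives an integer $s$ with $f_n(s)\geq2$.

By~\eqref{eq:binary}, every $X$ with $w(X)=s$ has $|\bin(X)-s|<2^k$. This leaves at most three possibilities for $X\setminus[k]$. Applying Lemma~\ref{lem:invert} to $w_1,\ldots,w_k$ for each of them yields a collision in time $O^*(2^{3k/4})$. Since $d\,2^{k-n}\leq2^{0.6n}$, the definition of $k$ gives $2^k=O^*(2^{0.8n})$. So this time is also $O^*(2^{0.6n})$.

\smallskip
\item \textit{Case 2 -- $d_j\geq\Delta/2$ and $\Delta>2^{0.6n}$:} Here $j=k$. Apply~\eqref{eq:ED} to the sums of the subsets of $[k]$. By~\eqref{eq:cost}, the time is $O^*(2^{0.6n})$.

\smallskip
\item \textit{Case 3 -- $d_j<\Delta/2$:} Here $j<n$, so $\Delta\geq2^{0.6n-1}$. Let $c_i=|S_i\cap(S_i+w_{i+1})|$. Then $d_{i+1}=2d_i+c_i$, and so
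$$d=2^{n-j}d_j+\sum_{i=j}^{n-1}2^{n-i-1}c_i.$$
The first term is less than $d/2$. Thus $c_i\geq\Delta/n$ for some $i\geq j$, which we guess.

Suppose that $X,Y\subseteq[i]$ and $w(X)=w(Y)+w_{i+1}$. By~\eqref{eq:binary}, $\bin(X)\geq2^i-2E$ and $\bin(Y)\leq3E$. Hence $X\supseteq\{k+1,\ldots,i\}$ and $Y\subseteq[k]$. It follows that the $2^{k+1}$ different sets
$$Z\cup\{k+1,\ldots,i\}\quad\text{and}\quad Z\cup\{i+1\},\qquad Z\subseteq[k],$$
have at most $2^{k+1}-c_i$ distinct sums. By~\eqref{eq:ED} and~\eqref{eq:cost}, we find a collision in time $O^*(2^{0.6n})$.
\end{itemize}

Every step uses polynomial space. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:slack}}
\label{sec:slack}

We build two lists of about $2^{n/4}$ sets, each by a merge in the style of Schroeppel and Shamir~\cite{SS}, and look for a collision between them. The two lists use two independent hash functions in opposite roles. This lets us control the variance for every input.

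Partition $[n]$ into halves $L$ and $R$, whose sizes differ by at most one. Write $w_L(X)=w(X\cap L)$ and $w_R(X)=w(X\cap R)$. A subset of a half is \emph{isolated} if no other subset of that half has the same integer sum.

Suppose that at least an $\epsilon/10$ fraction of the subsets of one half are not isolated. Then this half has $\Omega(\epsilon2^{n/2})$ disjoint pairs of subsets with equal sums. By Lemma~\ref{lem:birthday}, we find a collision among $O(\epsilon^{-1/2}2^{n/4})$ random subsets. So assume that neither half is of this kind.

Call $X$ \emph{good} if both $X\cap L$ and $X\cap R$ are isolated. At least $(1-\epsilon/5)2^n$ sets are good. Since there are only $m$ residues, the good sets contain at least $0.4\,\epsilon2^n$ disjoint pairs with equal residues. Hence, for some $z\in\{0,\ldots,n-1\}$, there is a family $M$ of at least $0.4\,\epsilon2^n/n$ disjoint pairs $(X,Y)$ of good sets with
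$$w(X)=w(Y)+zm.$$
We guess $z$ and put $\delta=2^{-n/4}$.

\medskip\noindent
\textbf{Step 1.} Choose $\alpha,\beta,r_1,r_2,s_1,s_2\in\R/\Z$ independently and uniformly. They define the families
\begin{align*}
\mathcal U&=\{X:\|\alpha w_L(X)-r_1\|\leq\delta,\ \|\alpha w_R(X)-r_2\|\leq\delta\},\\
\mathcal V&=\{Y:\|\beta w_L(Y)-s_1\|\leq\delta,\ \|\beta w_R(Y)-s_2\|\leq\delta\}.
\end{align*}

\noindent
\textbf{Step 2.} List the subfamilies
\begin{align*}
\mathcal U'&=\{X\in\mathcal U:\|\beta(w(X)-zm)-s_1-s_2\|\leq2\delta\},\\
\mathcal V'&=\{Y\in\mathcal V:\|\alpha(w(Y)+zm)-r_1-r_2\|\leq2\delta\}.
\end{align*}

\noindent
\textbf{Step 3.} Sort $\mathcal U'\cup\mathcal V'$ by residue and look for a collision.

\medskip
The family $\mathcal U$ is the product of a family $\mathcal U_L$ of subsets of $L$ and a family $\mathcal U_R$ of subsets of $R$. Splitting $L$ in two and sorting, we list $\mathcal U_L$ in time $O^*(2^{n/4}+|\mathcal U_L|)$, and likewise $\mathcal U_R$. Sorting $\mathcal U_R$ by the value of $\beta w_R$ modulo $1$ then lists $\mathcal U'$ in time $O^*(|\mathcal U_L|+|\mathcal U_R|+|\mathcal U'|)$.

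The expected sizes of $\mathcal U_L$ and $\mathcal U_R$ are $O(\delta2^{n/2})$, and that of $\mathcal U'$ is $O(\delta^32^n)$. The same holds for $\mathcal V$. So the three steps take expected time $O^*(2^{n/4})$. To absorb rounding errors, the algorithm may double the lengths of all the arcs, which only enlarges the lists by a constant factor in expectation.

Let $Z$ be the number of pairs $(X,Y)\in M$ with $X\in\mathcal U$ and $Y\in\mathcal V$. Each such pair has $X\in\mathcal U'$ and $Y\in\mathcal V'$, so Step~3 succeeds whenever $Z>0$. Since $\mathcal U$ and $\mathcal V$ are independent,
$$\E Z=(2\delta)^4|M|=\Omega(\epsilon/n).$$

The two families also have the same distribution. Let $\pi(X,X')=\Pr(X,X'\in\mathcal U)$. Using $ab\leq(a^2+b^2)/2$ and the disjointness of the pairs in $M$, we get
\begin{equation}\label{eq:second}
\E Z^2=\sum_{(X,Y),(X',Y')\in M}\pi(X,X')\,\pi(Y,Y')\leq|M|\max_{X\text{ good}}\sum_{X'\text{ good}}\pi(X,X')^2.
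\end{equation}

Fix a good set $X$. We have $\pi(X,X)=(2\delta)^2$. For a good set $X'\neq X$, the integer vector
$$\big(w_L(X')-w_L(X),\ w_R(X')-w_R(X)\big)$$
is nonzero. Write it as $\lambda(p,q)$ with $\lambda$ a nonzero integer and $p,q$ coprime, and let $H=\max\{|p|,|q|\}$.

If $X,X'\in\mathcal U$, then $\|p\lambda\alpha\|\leq2\delta$ and $\|q\lambda\alpha\|\leq2\delta$. Say $|p|=H$. The first inequality holds with probability $4\delta$. Conditional on the value of $p\lambda\alpha$, the point $q\lambda\alpha$ is uniform on $H$ equally spaced points of the circle. For every $\alpha$, the set $X$ lies in $\mathcal U$ with probability $(2\delta)^2$. Therefore
$$\pi(X,X')\leq(2\delta)^2\cdot4\delta\,(4\delta+1/H).$$

Up to sign, there are at most $4H$ vectors $(p,q)$ with a given $H$, and $H\leq n2^n$. Each of them arises from at most $2^{\lceil n/2\rceil}$ good sets $X'$. Indeed, if $p\neq0$, then $X'\cap L$ determines $w_R(X')$, and hence the isolated set $X'\cap R$. If $p=0$, then $X'\cap L=X\cap L$. It follows that
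$$\sum_{X'\text{ good}}\pi(X,X')^2\leq(2\delta)^4\cdot O\Big(1+\delta^42^n+\delta^22^{n/2}\sum_{H\leq n2^n}\frac1H\Big)=(2\delta)^4\cdot O(n).$$

By~\eqref{eq:second}, $\E Z^2=O(n)\,\E Z$. Hence $\Pr(Z>0)\geq(\E Z)^2/\E Z^2=\Omega(\epsilon/n^2)$. By Markov's inequality, we may stop each run after time $O^*(\epsilon^{-1}2^{n/4})$ and keep half of this probability. Repeating $O(n^2/\epsilon)$ times proves the theorem. \hfill$\Box$

\end{document}
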